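\documentclass[a4paper,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\WW}{\mathcal W}

\begin{document}

\title{Persistence of the metallic phase at arbitrarily strong binary disorder in correlated lattice fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Correlated fermions with binary alloy disorder are studied on the Bethe lattice, at a density equal to the impurity concentration $x$. Statistical dynamical mean-field theory with an approximate impurity solver has led to a phase diagram in which Anderson localization ends the metal at a finite alloy splitting $\Delta$. We prove that there is no such end point when the connectivity $K$ is large. For any fixed $Kx$, even below the percolation threshold, and every $\Delta\ge K^{3/2}t$, the equations with the exact impurity solver have a paramagnetic metallic solution down to zero temperature, provided the interaction is below a fixed multiple of $K\sqrt{x}\,t^2/\Delta$. The metal is formed by zero modes of the impurity clusters, which tunnel through the host.
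\end{abstract}

\maketitle

\section{Introduction}

A metal can be destroyed by disorder~\cite{Anderson} or by repulsion~\cite{Imada}, and few controlled results exist when both are present. The binary alloy is a natural test case. It occurs in doped solids, and cold atoms can realize it when one species in an optical lattice is made immobile~\cite{Guenter,Ospelkaus}. A large difference $\Delta$ between the two site energies splits off an impurity band. This band is half filled when the density $\nu$ equals the impurity concentration $x$.

Dynamical mean-field theory (DMFT)~\cite{Georges}, combined with the coherent potential approximation (CPA), predicts a Mott transition at this fractional filling~\cite{Byczuk}. The CPA cannot describe localization. Statistical DMFT~\cite{Dobro} can, because it follows the whole distribution of the local Green's function, as in the theory of Abou-Chacra, Thouless, and Anderson~\cite{Abou}. Semmler, Byczuk, and Hofstetter~\cite{Semmler} solved its equations numerically with a perturbative impurity solver, for connectivity $K=6$ and $x=\nu=0.2$. In their ground-state phase diagram the metal ends at a finite $\Delta$, beyond which the system is insulating at every interaction $U$.

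Work on non-interacting particles makes this plausible. A localized impurity band was found numerically for $K=2$ and $x=0.1$~\cite{Alvermann}. At $\Delta=\infty$ the model reduces to quantum percolation, with classical threshold $Kx=1$. Harris estimated the quantum threshold at $Kx\approx1.42$~\cite{Harris}, and Becker and Oltman proved that absolutely continuous spectrum is absent slightly above $Kx=1$~\cite{Becker}. Tunnelling through the host is known to assist transport at moderate $\Delta$~\cite{Plyushchay}. The published proofs of extended states on trees, however, concern weak disorder~\cite{Klein}, potentials with a density~\cite{AW}, or trees with small fluctuations of the degree~\cite{Bordenave,Arras}, and they include no interaction. For interacting fermions, a Mott gap at strong coupling has been proved~\cite{Grover}, and so has the existence of solutions of clean DMFT with a perturbative solver~\cite{Cances}. We know of no proof of a metallic phase in statistical DMFT.

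The aim of this paper is to give such a proof in the regime where localization was expected. We fix $Kx$ at any positive value, for instance the value $1.2$ of Ref.~\cite{Semmler} or one below the percolation threshold, and take $K$ large but finite. We show that the metal then extends to arbitrarily large $\Delta$, in a region of width at least proportional to $1/\Delta$ along the $U$ axis. The impurity problem is treated exactly, and the bounds are uniform as the temperature tends to zero. This is not the limit in which the CPA becomes exact, since an impurity has only $Kx$ impurity neighbors on average. The proof does not reach $K=6$.

The mechanism is as follows. A finite fraction of the cluster eigenstates lies exactly at the center of the impurity band~\cite{Kirkpatrick}, where the Fermi level is pinned. Each impurity couples to about $K^2x$ others through a single host site, with amplitude $t^2/\Delta$. Increasing $\Delta$ weakens this coupling, but it reduces the random level shifts of the zero modes at the same rate, so they never localize.

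Section~\ref{model} defines the model. Section~\ref{method} sets up statistical DMFT and proves one lemma on clusters and one on the impurity problem. The main theorem is stated and proved in Sec.~\ref{results}. Section~\ref{resolution} discusses the energy resolution needed to see the effect.

\section{Anderson-Hubbard model with binary-alloy disorder}\label{model}

The Hamiltonian is
\begin{equation}
H=-t\sum_{\langle ij\rangle\sigma}(c^\dagger_{i\sigma}c_{j\sigma}+\text{h.c.})+\sum_{i\sigma}(\epsilon_i-\mu)n_{i\sigma}+U\sum_i n_{i\uparrow}n_{i\downarrow}
\end{equation}
on the Bethe lattice with connectivity $K$. Each site is independently an A site ($\epsilon_i=0$) with probability $x$, or a B site ($\epsilon_i=\Delta$) with probability $1-x$. We consider
\begin{equation}\label{regime}
x=\alpha/K,\qquad \Delta\ge K^{3/2}t,
\end{equation}
with $\alpha>0$ fixed.

Take the rooted tree in which every site has $K$ children, and condition the root to be an A site. Let $\rho_{\rm cl}$ be the averaged spectral measure, at the root, of the adjacency matrix of its A cluster. The weight of the zero modes is $p=\rho_{\rm cl}(\{0\})$. Isolated sites alone give $p\ge(1-x)^K$, so $p\ge e^{-\alpha}/2$ for large $K$. The energy scale of the problem is
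\begin{equation}
w=K\sqrt{xp}\;t^2/\Delta .
\end{equation}

From now on $t=1$. Constants implied by $\lesssim$, $\asymp$, and $O(\cdot)$ depend only on $\alpha$. So does $\kappa>0$, which may decrease from line to line. The symbol $o(1)$ refers to $K\to\infty$, uniformly in the other model parameters. Equation~\eqref{regime} gives
\begin{equation}\label{scales}
\Delta w\asymp\sqrt K,\qquad Kw\lesssim1,\qquad K\le\Delta/\sqrt K .
\end{equation}

\section{Method}\label{method}

\subsection{Local distribution approach}

We use the paramagnetic equations of Ref.~\cite{Semmler} at temperature $T>0$:
\begin{equation}\label{dmft}
\Gamma_v(z)=\sum_{y}G_y(z),\qquad
G_v(z)=\frac1{z+\mu-\epsilon_v-\Gamma_v(z)-\Sigma_v(z)}=\int\frac{d\rho_v(E)}{z-E}.
\end{equation}
The sum runs over $K$ independent samples. Here $\Sigma_v$ is the \emph{exact} self-energy of the Anderson impurity model with level $\epsilon_v-\mu$, hybridization $\Gamma_v$, and interaction $U$. A \emph{solution} is a distribution of $(\epsilon_v,G_v)$ that Eq.~\eqref{dmft} reproduces. Its density is $\nu=\EE n_v$, where $n_v=2\int d\rho_v(E)/(1+e^{E/T})$.

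By Kolmogorov's extension theorem, a solution can be realized on the rooted tree, with $y$ running over the children of $v$. The subtrees of different children are independent and identically distributed, and $\epsilon_v$ is independent of all descendants of $v$. We write $\EE_A$ for the average given that $v$ is an A site.

We need two standard properties of the exact solver. First~\cite{Potthoff,Cances},
\begin{equation}\label{pick}
\Sigma_v(z)=\frac{Un_v}2+\int\frac{dm_v(E)}{z-E},\qquad m_v\ge0,\quad m_v(\mathbb R)\le\frac{U^2}4 .
\end{equation}
Thus $\rho_v$ is a probability measure with mean $\epsilon_v-\mu+Un_v/2$ and variance at most $K+U^2/4$.

Second, at fixed $T$ the measure $\rho_v$ depends weakly continuously on $\mu$, $U$, and the spectral measure of $\Gamma_v$. Indeed, the imaginary-time Green's function is a ratio of two power series in $U$. Their coefficients are continuous in the free propagator and bounded by $(\text{const}/T)^n/n!$, and the denominator is at least $e^{-U/T}$. This also defines the solver for continuous baths, as a limit of finite ones.

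For $\omega>0$ put $F_v=iG_v(i\omega)=\int d\rho_v(E)/(\omega+iE)$. Then Eq.~\eqref{dmft} becomes
\begin{equation}\label{rec}
F_v^{-1}=h_v+i\epsilon_v+i\Sigma_v+\sum_{y\in A}F_y,\qquad h_v=\omega-i\mu+\sum_{y\in B}F_y .
\end{equation}
The field $h_v$ contains the hybridization through the host. All terms in Eq.~\eqref{rec} have non-negative real part, so
\begin{equation}\label{basic}
|F_v|\le1/\RE h_v\le1/\omega,\qquad \RE F_v=|F_v|^2\RE F_v^{-1}\ge|F_v|^2\RE h_v .
\end{equation}
By the spectral representation, $\RE h_v/\omega$ decreases with $\omega$ and $\omega\RE h_v$ increases. Hence
\begin{equation}\label{harnack}
\RE h_v(\omega')\ge\min(\omega'/\omega,\omega/\omega')\,\RE h_v(\omega).
\end{equation}
The function $\omega-\IM\Gamma_v(i\omega)\ge\RE h_v$ obeys the same inequality.

\subsection{Clusters of A sites}

Fix a solution and a frequency $\omega$, and let $k_v=h_v+i\Sigma_v$. Suppose that some A sites are declared \emph{exceptional}, by a rule that depends only on the subtree of the site. Let $\varepsilon$ be the probability that an A site is exceptional, and call the other A sites \emph{ordinary}. For $\RE z>0$, define $\tilde F_v(z)$ by
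\[
\tilde F_v^{-1}=z+\sum_{y\in A}\tilde F_y
\]
at ordinary sites and by $\tilde F_v=F_v$ at exceptional ones. Let $F^0_v(z)$ be the same function when no site is exceptional.

\begin{lemma}\label{cluster}
(a) Suppose $\RE z\ge a>0$, and that $\RE k_v\ge a$ and $|k_v-z|\le d$ at all ordinary sites. Then $|F_v-\tilde F_v(z)|\le d/a^2$.

(b) For real $z>0$, $\;z\,\EE_A[\,|\tilde F_v(z)-F_v^0(z)|;\ v\text{ ordinary}]\lesssim\varepsilon+x$.

(c) $z\,\EE_AF^0_v(z)-p\to0$ as $z\downarrow0$, uniformly in large $K$.
\end{lemma}

The proof of (b) adapts the monotone recursion of Bordenave, Lelarge, and Salez~\cite{BLS}. That of (c) is L\"uck's argument~\cite{Lueck}.

\begin{proof}
(a) Let $\mathcal A$ be the adjacency matrix of the cluster of ordinary sites below $v$. Let $J$ be the diagonal matrix of the sums of $F_y$ over exceptional children. Put $\psi_v=F_v$ and $\psi_y=-iF_y\psi_{y'}$, where $y'$ is the parent of $y$. Iterating the identity in Eq.~\eqref{basic} shows that $\psi$ is square summable, and Eq.~\eqref{rec} gives $(k+J+i\mathcal A)\psi=\delta_v$. So $F_v$ is a diagonal element of $(k+J+i\mathcal A)^{-1}$. Likewise $\tilde F_v$ is the same element of $(z+J+i\mathcal A)^{-1}$. Both inverses have norm at most $1/a$, and the resolvent identity gives the claim.

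(b) Set $(f^-_v,f^+_v)=(0,\infty)$ at exceptional sites. At ordinary sites set $f_v^\pm=\Phi_v^\pm$, where
\[
\Phi^\pm_v=\Big(z+\sum_{y\in A}f_y^\mp\Big)^{-1}.
\]
Start this recursion from $(0,\infty)$ at depth $n$ and take the monotone limit $n\to\infty$. Consider discs in the right half-plane with a real diameter, counting half-planes as discs. Addition and inversion preserve this class. Hence $\tilde F_v$ and $F^0_v$ both lie in the disc with diameter $[f_v^-,f_v^+]$, and it suffices to bound $z\,\EE(\Phi^+-\Phi^-)$.

Let $\phi(s)=s/(1+s)$, and let $\Phi^\pm_{v\setminus y}$ be computed without the child $y$. If no child is exceptional, then
\[
z\Phi_v^\pm=1-\sum_{y\in A}\phi(\Phi^\pm_{v\setminus y}f_y^\mp).
\]
The two factors in each term are independent. Their distributions differ from those of $\Phi^\pm$ and $\Phi^\mp$ by at most $x$ and $\varepsilon$ in total variation. The event that some child is exceptional contributes $O(\varepsilon)$. Therefore
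\[
z\,\EE\Phi^\pm=1-\alpha\,\EE\phi(\Phi^\pm\Phi'^\mp)+O(\varepsilon+x),
\]
where $\Phi'$ is an independent copy. The expectation on the right is the same for both signs, which proves (b).

(c) The spectrum of a tree is symmetric, so $z\,\EE_AF^0_v=\int z^2(z^2+E^2)^{-1}d\rho_{\rm cl}(E)$. It is enough to show that
\[
\rho_{\rm cl}(0<|E|<\delta)\lesssim1/\ln(1/\delta).
\]
For a finite graph, the product of the non-zero eigenvalues is a non-zero integer. Since $\ln|E|\le E^2/2$, the fraction of eigenvalues with $0<|E|<\delta$ is at most the mean degree divided by $2\ln(1/\delta)$. This bound passes to local limits. The A clusters of the $(K+1)$-regular tree are such a limit, of percolated regular graphs of large girth, and their mean degree is $(K+1)x$. With probability $1-x$ the additional neighbor of the root is a B site, and then the cluster is the one that defines $\rho_{\rm cl}$.
\end{proof}

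\subsection{Interacting systems}

We cannot rule out that the hybridization of a given site becomes small on rare frequency scales as $T\to0$. We therefore need a weak-coupling bound that tolerates such dips. Put $\theta=1/24$.

\begin{lemma}\label{solver}
There are absolute constants $u_0,C_1>0$ with the following property. Let $0<\pi T\le w$ and $0\le U\le u_0w$. Suppose that
\begin{equation}\label{bath}
\omega-\IM\Gamma(i\omega)\ge\frac{w}{40}\Big(\frac\omega w\Big)^\theta
\end{equation}
at all Matsubara frequencies $0<\omega\le w$. Then $|\Sigma(i\omega)|\le C_1U$ at all Matsubara frequencies, for any position of the impurity level.
\end{lemma}

The lemma expresses the familiar irrelevance of $U$ at a resonant level~\cite{KWW}. We prove it with the standard fermionic renormalization group, absorbing quadratic terms into the covariance as in Ref.~\cite{BG}.

\begin{proof}
Take $w=1$ and $\gamma=3\theta=1/8$. All constants in this proof are absolute.

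\emph{Norms.} The free covariance is $C=-(i\omega+\mu-\epsilon-\Gamma)^{-1}$, and the interaction is $V=U\int d\tau\,\bar\psi_\uparrow\psi_\uparrow\bar\psi_\downarrow\psi_\downarrow$. For a covariance $D$ let
\[
\WW_D(R)(\varphi)=-\ln\int dP_D(\psi)\,e^{-R(\psi+\varphi)},
\]
with constant terms dropped. If $R$ has kernels $R_m$ of degree $m$, put $\|R\|_s=\sum_ms^m\|R_m\|$. Here $\|R_m\|$ is the $L^1$ (total variation) norm with one time fixed and with weight $(1+d)^\gamma$, where $d$ is the diameter of the set of times on the circle. Two-point kernels form a Banach algebra under convolution, and the norm of a kernel dominates its Fourier coefficients.

We use the following estimate (Theorem~1 of Ref.~\cite{SW} and Theorem~4.5 of Ref.~\cite{PS}). There is an absolute constant $b$ such that, if $R$ is even and $D$ has determinant bound $\delta$, then
\begin{equation}\label{onestep}
b\,\|D\|\,\delta^{-2}\|R\|_{s+b\delta}\le1\quad\Longrightarrow\quad\|\WW_D(R)\|_s\le2\|R\|_{s+b\delta}.
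\end{equation}
Those theorems are stated for finite index sets and without a weight. Their proofs bound each term of the tree expansion separately, and they carry over to our setting: the times are integrated along the tree, and the weight of a term is at most the product of the weights of its vertices and tree lines. Gram's inequality gives the determinant bound $\delta^2=T\sum_\omega|D(\omega)|$. The full covariance $C$ has an absolute determinant bound, and determinant bounds add under sums~\cite{PS}.

\emph{Iteration.} Let $\chi$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put $M=2^{36}$, $\Lambda_j=M^{-j}$, $\chi_j=\chi(|\omega|/\Lambda_j)$, and $C_j=\chi_jC$ for $j\ge0$, and put $C_{-1}=0$. We construct kernels $\Sigma_j$, real in imaginary time, and elements $R_j$ of degree at least four, such that
\begin{equation}\label{form}
\WW_{C_j}(V)(\varphi)=(\bar\varphi,\Sigma_jP_j\varphi)+R_j(P_j\varphi),\qquad P_j=(1+C_j\Sigma_j)^{-1}.
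\end{equation}
We start from $\Sigma_{-1}=0$ and $R_{-1}=V$. Given step $j$, set
\[
P'=(1+C_{j+1}\Sigma_j)^{-1},\qquad G'=C_{j+1}P',\qquad D_j=G'-C_jP_j .
\]
Completing the square in the integral with covariance $C_{j+1}-C_j$ gives
\[
\WW_{C_{j+1}}(V)(\varphi)=(\bar\varphi,\Sigma_jP'\varphi)+\WW_{D_j}(R_j)(P'\varphi).
\]
Split $\WW_{D_j}(R_j)=(\bar\varphi,Q\varphi)+R'$, where $R'$ has degree at least four. Then Eq.~\eqref{form} holds at step $j+1$ with
\begin{equation}\label{flow}
\Sigma_{j+1}=\Sigma_j+\frac Q{1-G'Q},\qquad R_{j+1}(\varphi)=R'\Big(\frac{\varphi}{1-G'Q}\Big),\qquad C_{j+1}P_{j+1}=G'(1-G'Q).
\end{equation}
We stop when $2\Lambda_j\le\pi T$. At that point $C_j=C$, and Eq.~\eqref{form} says that $\Sigma_j$ is the self-energy.

\emph{Covariances.} We have $D_{-1}=C_0$. The spectral representation gives $|\partial_\omega^kC|\lesssim|\omega|^{-1-k}$. The part of $C_0$ with $|\omega|\asymp2^l$ therefore has norm $O(2^{-l})$, and $\|C_0\|\lesssim1$. Equation~\eqref{bath} gives $T\sum_{|\omega|\le2}|C|\lesssim1$, so $C_0=C-(1-\chi_0)C$ has an absolute determinant bound.

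Now let $j\ge0$ and $\Lambda=\Lambda_j$, and suppose that $\|\Sigma_j\|$ is small. Let $|\cdot|_j$ be the two-point norm with weight $(1+\Lambda|\tau|)^\gamma$. Choose a smooth even bump $g$, equal to one for $\Lambda_{j+1}\le|\omega|\le2\Lambda$ and supported in $\Lambda_{j+1}/2\le|\omega|\le4\Lambda$. Define
\[
\bar\Sigma=\int_{-1/2T}^{1/2T}\Sigma_j(\tau)\,d\tau\in\mathbb R,\qquad S=g\,(\Sigma_j-\bar\Sigma),\qquad q_l=\frac{g\chi_l}{C^{-1}+\chi_l\bar\Sigma}\quad(l=j,\,j+1).
\]
Then
\begin{equation}\label{neumann}
D_j=\frac{q_{j+1}}{1+q_{j+1}S}-\frac{q_j}{1+q_jS}.
\end{equation}

Let $Y=|\IM C^{-1}|$. Equations~\eqref{bath} and \eqref{harnack} give $Y\gtrsim\Lambda^\theta$ on the support of $g$. The spectral representation of $\Gamma$ gives $|\partial^k_\omega C^{-1}|\lesssim Y\Lambda^{-k}$ there, for $k=1,2$. Since $\bar\Sigma$ is real, the denominator of $q_l$ has modulus at least $Y$. Hence $|\partial_\omega^kq_l|\lesssim\Lambda^{-k-\gamma}$ for $k\le2$. Two integrations by parts and Poisson summation give $|q_l|_j\lesssim\Lambda^{-\gamma}$.

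The kernel of $S$ is $\int\Sigma_j(\tau')[g(\tau-\tau')-g(\tau)]\,d\tau'$, and $|g(\cdot-\tau')-g|_j\lesssim(\Lambda|\tau'|)^\gamma$. So $|S|_j\lesssim\Lambda^\gamma\|\Sigma_j\|$, and the Neumann series for Eq.~\eqref{neumann} converge, with $|D_j|_j\lesssim\Lambda^{-\gamma}$. Only $O(\Lambda/T)$ Matsubara frequencies lie in the support of $D_j$. Consequently
\[
\|D_j\|\lesssim\Lambda_j^{-1/4},\qquad\delta_j=A\Lambda_j^{7/16},
\]
where $\delta_j$ is a determinant bound for $D_j$ and $A$ is an absolute constant.

\emph{Induction.} Put $s_j=2b\delta_j$. We claim that, with an absolute constant $A'$,
\[
\|R_j\|_{s_j}\le A'U\Lambda_j^{3/2},\qquad\|\Sigma_j\|\lesssim U,\qquad\|C_jP_j\|\lesssim\Lambda_j^{-1/4}.
\]
For $j=0$ this follows from Eqs.~\eqref{onestep} and \eqref{flow}. At step $j$, the left side of the condition in Eq.~\eqref{onestep} is $O(U\Lambda_j^{3/8})$. Hence $\|\WW_{D_j}(R_j)\|_{s_j/2}\le2A'U\Lambda_j^{3/2}$. This gives $\|Q\|\lesssim U\Lambda_j^{5/8}$. Since $G'=C_jP_j+D_j$, it also gives $\|G'Q\|\lesssim U\Lambda_j^{3/8}$.

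Both bounds are summable over $j$. For small $u_0$, Eq.~\eqref{flow} therefore preserves the second and third claims with uniform constants, and $\|(1-G'Q)^{-1}\|\le2$. As $R'$ has degree at least four,
\[
\|R_{j+1}\|_{s_{j+1}}\le\|R'\|_{2s_{j+1}}\le\Big(\frac{4s_{j+1}}{s_j}\Big)^4\,2A'U\Lambda_j^{3/2}=512\,M^{-7/4}A'U\Lambda_j^{3/2}=A'U\Lambda_{j+1}^{3/2}.
\]

Finally, the identities above hold order by order in $U$. At fixed $T$ there are finitely many steps, and each is analytic near the real segment $[0,u_0]$. The exact self-energy is also analytic there. So it equals the last $\Sigma_j$ on the whole segment.
\end{proof}

\section{Results}\label{results}

We use the criterion of Ref.~\cite{Semmler}: a solution is metallic if the distribution of the local density of states at the Fermi level, $-\IM G_v(i\eta)/\pi$, does not collapse to zero as the broadening $\eta$ is removed.

\begin{theorem}\label{main}
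For every $\alpha>0$ there are $u,\kappa>0$ and $K_0$ with the following property. Let
\[
K\ge K_0,\qquad x=\alpha/K,\qquad\Delta\ge K^{3/2},\qquad0\le U\le uw,\qquad0<T\le uw .
\]
Then Eq.~\eqref{dmft} has a solution with $\nu=x$ and $|\mu+K/\Delta|<w/2$ such that, at every Matsubara frequency $0<\eta\le w/6$,
\begin{align}
\PP\big(-\IM\Gamma_v(i\eta)\ge w/3\big)&\ge1-e^{-\kappa K},\label{t1}\\
\PP\big(-\IM\Gamma_v(i\eta)\le2w\big)&\ge e^{-\alpha}/2,\label{t2}\\
\PP\big(-\IM G_v(i\eta)\ge w/(8\Delta^2)\big)&\ge1-2\alpha/K.\label{t3}
\end{align}
\end{theorem}

The constants do not depend on $T$ or $\Delta$. The measures $\rho_v$ have bounded second moments, so these solutions have limit points as $T\to0$. Every limit point obeys Eqs.~\eqref{t1}--\eqref{t3} for all $0<\eta<w/6$ and is therefore metallic. Equation~\eqref{t2} shows that $w\propto1/\Delta$ is the true scale of the hybridization. The CPA gives instead a value close to $\sqrt\alpha$, independent of $\Delta$.

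The theorem rests on an a priori estimate. We always take $u\le\min(u_0,1/C_1,1/20)$. Call a site \emph{weak} if $|\Sigma_v(i\omega)|\le C_1uw$ at all Matsubara frequencies. Define
\[
r_v=\min_{0<\omega\le w}\frac{\RE h_v(\omega)}{w(\omega/w)^\theta},
\]
with the minimum taken over Matsubara frequencies. By Lemma~\ref{solver}, a site with $r_v\ge1/40$ is weak.

\begin{proposition}\label{apriori}
Let the parameters be as in Theorem~\ref{main}, and let $\mu=-K/\Delta+\zeta$ with $|\zeta|\le w/2$. Consider any solution in which a site is weak with probability at least $1-K^{-11}$. Then:

(a) $\PP(\RE h_v(\omega)<w/2)\le e^{-\kappa K}$ at every Matsubara frequency $\omega>0$;

(b) $\PP(r_v<1/20)\le e^{-\kappa K}$;

(c) $\nu>x$ if $\zeta=w/2$, and $\nu<x$ if $\zeta=-w/2$.
\end{proposition}

The next three subsections prove the three parts. Throughout, $\omega$ is a Matsubara frequency. Note that $\mu<0$ and $|\mu|\lesssim\sqrt K\,w$.

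\subsection{Hybridization through the host}\label{host}

We begin with a crude bound. Let $b$ be a weak B site whose children all have $\RE h_y\ge\lambda w$, where $\lambda\le1$. Then
\begin{equation}\label{crude}
|F_b|\lesssim Kw/\lambda .
\end{equation}
Indeed, if every child has $|F_y|\le\Delta/(4K)$, then $|F_b|\le2/\Delta$. Otherwise Eq.~\eqref{basic} gives $\RE F_b^{-1}\ge\RE F_y\ge\lambda w\Delta^2/(16K^2)$ for some child $y$. In both cases Eq.~\eqref{crude} follows from Eq.~\eqref{scales}.

Now fix $\omega\le Kw$ and assume that
\begin{equation}\label{hyp}
\PP(\RE h_v(\omega)<w/6)\le K^{-11}.
\end{equation}
This is automatic for $\omega\ge w/6$. Call a site \emph{sound} if it is weak and $\RE h_v\ge w/6$. Sound sites have $|F_v|\le6/w$.

\emph{Expansion for one host site.} Let $\mathcal E_y$ be the event that $y$ and the three generations below it are sound, and that neither $y$ nor any of its children has more than $\ln K$ children of type A. It fails with probability $O(K^{-8})$.

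Let $y$ be a B site for which $\mathcal E_y$ holds. By Eq.~\eqref{crude}, its grandchildren of type B have $|F|\lesssim1$. A child $b$ of type B therefore satisfies
\[
|F_b^{-1}-i\Delta|\lesssim K+\frac{\ln K}w\lesssim\frac{\Delta\ln K}{\sqrt K},
\]
so $|F_b|\le2/\Delta$. It follows that $F_y^{-1}=i\Delta+Z_y+O(1)$, where $Z_y$ is the sum of $F$ over the sound A children of $y$. Since $|Z_y|\le6\ln K/w$, expanding the inverse gives
\begin{equation}\label{expand}
F_y=-\frac i\Delta+\frac{Z_y}{\Delta^2}+O(wK^{-4/3}).
\end{equation}

\emph{Concentration.} Put $Z_y=0$ at A sites, and let $m=\EE_A[F_v;\ v\text{ sound}]$. The variables $Z_y$ of the $K$ children of $v$ are independent, with $\EE Z_y=(1-x)\alpha m$ and $\EE|Z_y|^2\lesssim w^{-2}$. Sum Eq.~\eqref{expand} over the B children. The terms $-i/\Delta$ cancel the term $iK/\Delta$ in $-i\mu$, up to $1/\Delta$ times the number of A children. The sum $\Delta^{-2}\sum_yZ_y$ has variance $O(w^2/K)$. Using $\alpha K/\Delta^2=w^2/p$ and Chebyshev's inequality, we obtain
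\begin{equation}\label{conc}
\PP\big(|h_v-\bar h|>wK^{-1/4}\big)\lesssim K^{-1/2},\qquad\bar h=\omega-i\zeta+\frac{w^2}p\,m .
\end{equation}
In particular $|\bar h-\omega|\lesssim w$, and Eq.~\eqref{hyp} implies $\RE\bar h\ge w/7$.

\emph{Self-consistency.} Let $\omega\le Lw$ for a fixed $L\ge1$. The terms $o(1)$ below may depend on $L$. Declare an A site exceptional if $|k_v-\bar h|>(C_1u+K^{-1/4})w$. Then $\varepsilon\lesssim K^{-1/2}$.

The function $z\mapsto w\,\EE_A[\tilde F_v(wz);\ v\text{ ordinary}]$ is analytic for $\RE z>0$ and bounded by $1/\RE z$. Since $w\to0$, Lemma~\ref{cluster}(b,c) shows that its difference from $p/z$ tends to zero on the positive real axis. By Vitali's theorem, applied along any sequence of parameters with $K\to\infty$, the difference tends to zero uniformly on compact sets. We evaluate it at $z=\bar h/w$. For small $u$, Lemma~\ref{cluster}(a) applies with $a=w/8$ and gives
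\[
m=\frac p{\bar h}+\frac{O(u)+o(1)}w,\qquad\bar h=\omega-i\zeta+\frac{w^2}{\bar h}+[O(u)+o(1)]\,w .
\]
Without the error term, the second equation has the roots
\[
h_\pm=\tfrac12\Big[\omega-i\zeta\pm\sqrt{(\omega-i\zeta)^2+4w^2}\Big].
\]
They satisfy $\RE h_+\ge\sqrt{w^2-\zeta^2/4}>0.96w$, $\RE h_-<0$, and $|h_-|\le w$. Hence $|\bar h|/|\bar h-h_-|\le8$. Factorizing the quadratic equation yields
\begin{equation}\label{semi}
\bar h=h_++[O(u)+o(1)]\,w,\qquad m=\frac p{h_+}+\frac{O(u)+o(1)}w .
\end{equation}
For small $u$ and large $K$ we conclude that $\RE\bar h\ge0.9w$ when $\omega\le w$.

\emph{Lower tail.} Let $X_y=\RE F_y$ if $y$ is a B site and $\mathcal E_y$ holds, and let $X_y=0$ otherwise. These variables are independent and non-negative, and $\RE h_v\ge\omega+\sum_yX_y$. Equation~\eqref{expand} gives
\[
\omega+K\,\EE X_y=\RE\bar h+o(1)w,\qquad\EE X_y^2\lesssim w^2/K^2 .
\]
From $e^{-s}\le1-s+s^2/2$ for $s\ge0$ one has $\PP(\sum X_y\le\sum\EE X_y-d)\le\exp(-d^2/2\sum\EE X_y^2)$. Thus Eq.~\eqref{hyp} implies statement (a) at the same frequency.

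Statement (a) is trivial for $\omega\ge w/2$. Consecutive Matsubara frequencies have ratio at most $3$. By Eq.~\eqref{harnack}, statement (a) at one frequency therefore implies Eq.~\eqref{hyp} at the next lower one. Downward induction proves (a), and with it Eq.~\eqref{hyp}, at all frequencies.

\subsection{Control of all frequency scales}

A union bound cannot turn (a) into (b), because the number of scales diverges as $T\to0$. We first improve the tail of $\RE h_v$ on an event that does not depend on the frequency.

Let $\mathcal K_0$ be the set of weak sites. Given $\mathcal K_k$, call a site $b$ a \emph{$k$-anchor} if
\begin{itemize}
\item $b$ is a B site, and it has an A child $a$ all of whose children are B sites;
\item $b$ and the three generations below it lie in $\mathcal K_k$.
\end{itemize}
Let $W_k(v)$ be the event that at least two children of $v$ are $k$-anchors. Let $\mathcal K_{k+1}$ be the set of weak sites $v$ for which $W_k(v)$ holds. Both the sets and the events decrease with $k$.

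The probability of the first condition tends to $1-\exp(-\alpha e^{-\alpha})>0$. If $\PP(v\notin\mathcal K_k)\le2K^{-11}$, the second condition fails with probability $O(K^{-8})$. The children are independent, so $W_k(v)$ then fails with probability at most $e^{-\kappa K}$, and $\PP(v\notin\mathcal K_{k+1})\le2K^{-11}$. By induction this holds for all $k$. Hence $W=\bigcap_kW_k(v)$ fails with probability at most $e^{-\kappa K}$.

Fix $\omega\le w$ and $\lambda\le1/K$. Suppose that $b$ is an anchor and that $\RE h\ge\lambda w$ in the three generations below it. Equation~\eqref{crude} applies to the children of $a$ and gives $|F_a^{-1}|\lesssim w\lambda^{-3}$. By Eq.~\eqref{basic}, $\RE F_a\gtrsim\lambda^7/w$. Moreover $|F_b^{-1}|\lesssim\Delta+K/(\lambda w)\lesssim\Delta\lambda^{-3/2}$. Therefore
\[
\RE F_b\ge|F_b|^2\RE F_a\gtrsim\frac{\lambda^{10}}{w\Delta^2}\gtrsim\lambda^{11}w .
\]
For large $K$, the parent of $b$ thus has $\RE h\ge\lambda^{12}w$.

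Put $\lambda_k=K^{-12^k}$ and
\[
\pi_0=\PP(\RE h_v<\lambda_0w),\qquad\pi_k=\PP\big(W_{k-1}(v),\ \RE h_v<\lambda_kw\big)\quad(k\ge1).
\]
On the event defining $\pi_{k+1}$, two different children of $v$ each have a descendant within three generations that lies in $\mathcal K_k$ and has $\RE h<\lambda_kw$. By independence, $\pi_{k+1}\le(2K^4\pi_k)^2$. Part (a) gives $\pi_0\le e^{-\kappa K}$, so
\[
\pi_k\le(4K^8e^{-\kappa K})^{2^k}.
\]

Consider the Matsubara frequencies $\omega_l=3^l\pi T\le w$ and the thresholds $\tau_l=\frac12(\omega_l/w)^\theta$. Only $O(\ln K)$ thresholds exceed $\lambda_1$, and for these we use (a). For $k\ge1$, only $O(12^k\ln K)$ thresholds lie in $(\lambda_{k+1},\lambda_k]$. The probability that $\RE h_v(\omega_l)<\tau_lw$ for some $l$ is therefore at most
\[
\PP(W^c)+O(\ln K)\,e^{-\kappa K}+\sum_{k\ge1}O(12^k\ln K)\,\pi_k ,
\]
which is exponentially small in $K$. Outside this event Eq.~\eqref{harnack} gives $r_v\ge1/18$. This proves (b).

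\subsection{Position of the Fermi level}

At a B site, $\rho_v$ has mean at least $\Delta$ and variance $O(K)$. Chebyshev's inequality gives $n_v\lesssim K/\Delta^2+e^{-\Delta/2T}\lesssim K^{-2}$. Hence
\begin{equation}\label{density}
\nu-x=x\,[\,\EE_An_v-1+O(1/K)\,],\qquad n_v-1=4T\sum_{\omega>0}\IM F_v(\omega).
\end{equation}
By (b), restricting $\EE_A(n_v-1)$ to the event $r_v\ge1/20$ changes it by at most $e^{-\kappa K}$. On this event we split the sum into four ranges.

(i) For $\omega<w/L$ we have $|F_v|\le20w^{-1}(w/\omega)^\theta$. This range contributes $O(L^{\theta-1})$.

(ii) For $w/L\le\omega\le Lw$ we have $|F_v|\le L/w$, so the average of $F_v$ is $m+o(1)/w$. By Eq.~\eqref{semi} it may be replaced by $p/h_+$, with a total error $O(Lu)+o(1)$.

(iii) For $Lw<\omega\le Kw$, Eq.~\eqref{conc} gives $|k_v-\omega|\lesssim w$ except with probability $O(K^{-1/2})$. Declare the remaining sites exceptional and apply Lemma~\ref{cluster}(a,b) with $z=a=\omega$. Since $F^0_v(\omega)$ is real, $\EE_A|\IM F_v|\lesssim w/\omega^2+K^{-1/2}/\omega$. This range contributes $O(1/L)+o(1)$.

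(iv) For $\omega>Kw$, every site has $|F_v|\le1/(Kw)$ and, by Eq.~\eqref{pick}, $|\Sigma_v|\le2U$. So every B site has $|F_v|\le2/\Delta$, and every site has $|k_v-\omega|\lesssim\sqrt K\,w$. Lemma~\ref{cluster}(a), with no exceptional sites, gives $|\IM F_v|\lesssim\sqrt K\,w/\omega^2$ at A sites. This range contributes $O(K^{-1/2})$.

Next, $1/h_+=\int d\rho_{\rm sc}(E)/[\omega+i(E-\zeta)]$, where $\rho_{\rm sc}$ is the semicircle law on $[-2w,2w]$. The frequencies outside range (ii) contribute $O(1/L)$ to $4T\sum\IM(1/h_+)$. Altogether,
\[
\EE_An_v-1=p\int\tanh\frac{\zeta-E}{2T}\,d\rho_{\rm sc}(E)+O(L^{\theta-1}+Lu)+o(1).
\]
The integral is odd in $\zeta$. At $\zeta=w/2$ it tends to $2\rho_{\rm sc}([0,w/2])>0.31$ as $T/w\to0$, so it exceeds $1/4$ for small $u$. Choose first $L$ large, then $u$ small, and then $K_0$ large, so that the errors here and in Eq.~\eqref{density} total less than $p/8$. This proves (c) and completes the proof of Proposition~\ref{apriori}.

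\subsection{Extended states in the non-interacting case}

At $U=0$, Eq.~\eqref{dmft} is exact, its solution is unique, and every site is weak.

\begin{corollary}
Let $U=0$, $K\ge K_0$, $x=\alpha/K$, and $\Delta\ge K^{3/2}$. Almost surely, the absolutely continuous spectrum of the alloy contains the interval $I=\{E:|E+K/\Delta|\le w/2\}$. For $T\le uw$, the chemical potential at which $\nu=x$ lies in $I$.
\end{corollary}

\begin{proof}
The second claim follows from Proposition~\ref{apriori}(c), since $\nu$ increases with $\mu$. For the first, apply part (a) with $\mu=E\in I$ and $\omega=\pi T\to0$. For almost every $E$, the boundary values of the resolvents exist almost surely and are finite and non-zero. In the limit, $\IM\Gamma_v$ and hence $\IM G_v$ are non-zero with positive probability. The probability $q$ that $\IM G_v=0$ satisfies $q=q^K$, so $q=0$. The same then holds for a site with $K+1$ neighbors. Thus the absolutely continuous density is positive almost everywhere in $I$.
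\end{proof}

\subsection{Metallic phase in the interacting case}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $T$. Let $\mathcal M$ be the set of probability measures on $\mathbb R$ with second moment at most $(3\Delta)^2$. It is weakly compact. Let $\mathcal X$ be the compact convex set of triples $(\mathsf Q_A,\mathsf Q_B,\zeta)$, where $\mathsf Q_A$ and $\mathsf Q_B$ are distributions on $\mathcal M$ and $|\zeta|\le w/2$. They represent the distributions of $\rho_v$ at A and B sites.

Choose a continuous function $\Psi$ with values in $[0,1]$, equal to $1$ on $[0,1/40]$ and to $0$ on $[1/20,\infty)$. Let $\beta=\EE\Psi(r_v)$, computed from $K$ children drawn from $(\mathsf Q_A,\mathsf Q_B)$. This is continuous on $\mathcal X$, since $r_v$ involves finitely many frequencies. Define an effective interaction $U'$ that equals $U$ for $\beta\le K^{-11}/2$, vanishes for $\beta\ge K^{-11}$, and is linear in between.

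Map $\mathcal X$ to itself as follows. Update $(\mathsf Q_A,\mathsf Q_B)$ by one step of Eq.~\eqref{dmft}, with interaction $U'$ and $\mu=-K/\Delta+\zeta$. Replace $\zeta$ by the point of $[-w/2,w/2]$ nearest to $\zeta+x-\nu$. By the two properties of the solver, the map is well defined and continuous. The Schauder--Tychonoff theorem provides a fixed point, which is a solution with interaction $U'$.

This solution satisfies the hypothesis of Proposition~\ref{apriori}. If $\beta\ge K^{-11}$, then $U'=0$ and every site is weak. Otherwise $\PP(r_v<1/40)\le\beta<K^{-11}$, and Lemma~\ref{solver} applies to all other sites. Part (b) now gives $\beta\le e^{-\kappa K}$, so $U'=U$. Part (c) excludes $\zeta=\pm w/2$, so $\nu=x$.

Equation~\eqref{t1} follows from part (a), because $-\IM\Gamma_v\ge\RE h_v-\eta$. Equality holds here if $v$ has no A child, which happens with probability $e^{-\alpha}+o(1)$. Since $|h_+|\le|\eta-i\zeta|+w<1.6w$, Eqs.~\eqref{conc} and \eqref{semi} give Eq.~\eqref{t2}. Finally, let $v$ be a B site for which $\mathcal E_v$ holds and $\RE h_v\ge w/2$. Then $|F_v|\ge1/(2\Delta)$ by Eq.~\eqref{expand}, and Eq.~\eqref{basic} gives $\RE F_v\ge w/(8\Delta^2)$. This proves Eq.~\eqref{t3}.
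\end{proof}

\section{Resolving the narrow band in simulations and experiments}\label{resolution}

Equation~\eqref{semi} says that, for large $K$ and $U\ll w$, the zero modes form a semicircular band of width $4w$. It holds $xp$ states per site and spin. Its width is proportional to $1/\Delta$ while its weight is fixed. At any fixed temperature or resolution it therefore looks like a sharp line of localized states once $\Delta$ is large. In an optical lattice, where $\Delta$ can be tuned, the signature would be a central line that narrows as $1/\Delta$ without losing weight.

The following remarks are extrapolations and are not covered by the theorem. For large $K$ and $\alpha\le e$, the weight $p$ approaches $2q+\alpha q^2-1$, where $q=e^{-\alpha q}$~\cite{BLS}. This is about $0.40$ at $\alpha=1.2$. For $K=6$, $x=0.2$, and $\Delta=4W_0$, where $W_0=4t\sqrt K$ is the bandwidth, our formula gives $4w\approx0.018W_0$. Reference~\cite{Semmler} reports ``anomalous'' states at a distance $0.01W_0$ from the Fermi level for these parameters, and they may belong to this band. The mechanism requires many second-neighbor impurities. Their number $K^2x$ is $7.2$ in Ref.~\cite{Semmler}, but only $0.4$ in the localized case of Ref.~\cite{Alvermann}.

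\section{Summary}

We have studied the binary-alloy Anderson-Hubbard model at $\nu=x$ in statistical DMFT with the exact impurity solver. For every value of $Kx$ and all sufficiently large $K$, a metallic solution exists down to $T=0$ throughout the region
\[
\Delta\ge K^{3/2}t,\qquad0\le U\le uK\sqrt{xp}\;t^2/\Delta .
\]
At large connectivity, Anderson localization therefore does not end the metal at any finite $\Delta$. This holds even for $Kx<1$, where all impurity clusters are finite and the system at $\Delta=\infty$ is an insulator. At $U=0$ the result is a theorem about the lattice model itself.

The result has three limitations. The constants $u$ and $K_0$ are not evaluated, and $K=6$ is not covered. For $U>0$ we have not excluded other solutions coexisting with the metal. Finally, we have only a lower bound on the interaction at which the metal disappears, and it remains open whether that interaction also scales as $1/\Delta$.

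\end{document}
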